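\documentclass[times,sort&compress,3p]{elsarticle}
\usepackage{amsmath,amsfonts,amssymb,amsthm,dsfont,hyperref}

\newcommand{\1}{\mathds{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\hp}{\widehat p}
\newcommand{\cM}{\mathcal{M}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\begin{document}

\begin{frontmatter}

\title{A uniform error bound for the expected Euler characteristic approximation to the largest eigenvalue of a real non-central Wishart matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an upper tail probability of the largest eigenvalue of a real Wishart matrix. We prove that its expected Euler characteristic approximation lies between $p-p^2$ and $p$, for every dimension, covariance, non-centrality and threshold. Neither the constant nor the exponent in the error $p^2$ can be improved. This establishes, in a non-asymptotic form, a conjecture of Takayama, Jiu, Kuriki and Zhang. The proof rests on a Gaussian inequality for a union of half-spaces and a convex set. We also reduce their $mn$-fold integral for the approximation to an $(m+n-1)$-fold integral of an elementary function.
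\end{abstract}

\begin{keyword}
Euler characteristic method\sep
Gaussian inequalities\sep
real non-central Wishart distributions.
\MSC[2020] 62H10 \sep 60E15 \sep 60B20
\end{keyword}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}

For $m,n\ge2$, let $V$ be an $m\times n$ matrix of independent standard normal variables. Given a positive definite $m\times m$ matrix $\Sigma$ and a matrix $M\in\R^{m\times n}$, put
\begin{equation}
\label{eq:model}
 A=M+\Sigma^{1/2}V,\qquad W=AA^{\top}.
\end{equation}
Then $W$ follows the real Wishart distribution $\mathcal W_m(n,\Sigma;\Omega)$ with $\Omega=\Sigma^{-1}MM^{\top}$, which is called non-central if $M\ne0$. We write $\sigma_1\ge\sigma_2\ge\cdots$ for the singular values of $A$, with $\sigma_i=0$ for $i>\min(m,n)$. The eigenvalues of $W$ are $\lambda_i(W)=\sigma_i^2$. The size and the power of the largest root test are values of the function
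\[
 p(x)=\Pr(\sigma_1\ge x)=\Pr(\lambda_1(W)\ge x^2),\qquad x>0.
\]

If $M=0$, then $p(x)$ has an expression by a hypergeometric function of a matrix argument \cite{Muirhead}, which can be evaluated by the holonomic gradient method \cite{Hashiguchi}. If $M\neq0$, the known series, such as that of Hayakawa \cite{Hayakawa}, are hard to use numerically. Takayama, Jiu, Kuriki and Zhang \cite{TJKZ} therefore applied the Euler characteristic method (see \cite{AT}). Since $\sigma_1$ is the maximum of $g^{\top}Ah$ over unit vectors $g$ and $h$, the method replaces $p(x)$ by
\[
 \hp(x)=\E[\chi(\cM_x)],\qquad
 \cM_x=\{hg^{\top}\mid g\in S^{m-1},\ h\in S^{n-1},\ g^{\top}Ah\ge x\}.
\]
The main theorem of \cite{TJKZ} represents $\hp(x)$ as an $mn$-fold integral. It does not estimate the error, which is governed by the second eigenvalue. For $m=2$, and under the assumption that $\Sigma$ or $\Sigma\Omega$ has distinct eigenvalues, Lemma~1 of \cite{TJKZ} shows that
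\begin{equation}
\label{eq:conj}
 \Pr(\sigma_2\ge x)=o\bigl(\Pr(\sigma_1\ge x)\bigr),\qquad x\to\infty.
\end{equation}
It is conjectured there that \eqref{eq:conj} holds for all $m$, $\Sigma$ and $\Omega$.

The error of the method is understood in several other situations. Kuriki and Takemura \cite{KT2001,KT2008} determined its asymptotics when $M=0$ and $\Sigma$ is scalar, and Kuriki \cite{Kuriki} studied the edge scaling limit for classical orthogonally invariant matrices. The relative error is known to be exponentially small as $x\to\infty$ for centered Gaussian fields of constant variance \cite{TTA}, and for certain non-centered fields of constant variance \cite{Cheng1}. The same holds for centered fields of non-constant variance \cite{KTT,Cheng2}; the work of Kuriki, Takemura and Taylor \cite{KTT} includes the central Wishart matrix with general $\Sigma$. Our field has a non-zero mean and a non-constant variance at the same time. Moreover, an asymptotic statement for a fixed field does not say how large $x$ must be for a given dimension and given parameters. In this paper we obtain a bound that involves neither.

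\begin{theorem}
\label{th:main}
For all $m,n\ge2$, all $\Sigma$ and $M$, and every $x>0$,
\begin{equation}
\label{eq:main}
 0\le p(x)-\hp(x)\le\Pr(\sigma_2\ge x)\le p(x)^2.
\end{equation}
\end{theorem}

Thus the relative error never exceeds the probability being approximated, and \eqref{eq:conj} follows. For example, a largest root test calibrated by $\hp$ at the nominal level $0.05$ has true level between $0.05$ and $0.0528$, whatever the dimension and the parameters (Corollary~\ref{cor:level}).

The constant $1$ in front of $p(x)^2$ cannot be lowered: if $\min(m,n)$ is even, then $p(x)-\hp(x)\to1$ as $x\downarrow0$, by Lemma~\ref{lem:parity} below. That the exponent $2$ cannot be raised follows from the next proposition, which is proved in \ref{app:ld}.

\begin{proposition}
\label{prop:ld}
Fix $m,n,\Sigma,M$, and let $d_1\ge\cdots\ge d_m$ be the eigenvalues of $\Sigma$. For $k\le\min(m,n)$,
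\[
 \log\Pr(\sigma_k\ge x)=-\frac{x^2}{2}\sum_{i=1}^k\frac1{d_i}+O(x),\qquad x\to\infty.
\]
Consequently $p(x)-\hp(x)=p(x)^{1+d_1/d_2+o(1)}$. The exponent tends to $2$ whenever $d_1=d_2$.
\end{proposition}

Proposition~\ref{prop:ld} is an elementary large deviation estimate, and it already implies the qualitative statement \eqref{eq:conj}. Its remainder depends on all the parameters. The substance of Theorem~\ref{th:main} is its uniformity.

The last inequality in \eqref{eq:main} has the form of the van den Berg--Kesten inequality \cite{BK} for the disjoint occurrence of two events. We prove it by the Gaussian interpolation that goes back to Slepian \cite{Slepian}. The usual sign conditions on covariances fail here, because $\mathrm{Cov}(g^{\top}Ah,g'^{\top}Ah')=(g^{\top}\Sigma g')(h^{\top}h')$ takes both signs. A convexity argument takes their place. The only fact about matrices that we need is interlacing under perturbations of rank one, which Combes, Germinet and Klein \cite{CGK} also used to bound the probability of finding two eigenvalues of a random Schr\"odinger operator in an interval.

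Section~\ref{sec:gauss} contains the Gaussian inequality. In Section~\ref{sec:error} we deduce Theorem~\ref{th:main}, together with a two-level inequality for arbitrary separable covariance, and we give bounds for $p$ in terms of $\hp$ alone. In Section~\ref{sec:formula} we carry out $(m-1)(n-1)$ of the integrations in the formula of \cite{TJKZ}. Section~\ref{sec:two} illustrates the results for $2\times2$ matrices.

\section{A Gaussian inequality for half-spaces and a convex set}
\label{sec:gauss}

Let $K\subset\R^d$ be a closed convex set, and let $I$ be a countable index set. For $i\in I$, let $a_i\in\R^d$ and $c_i\in\R$, and define
\[
 H_i=\{z\in\R^d\mid\langle a_i,z\rangle>c_i\},\qquad
 K_i=\{k+\tau a_i\mid k\in K,\ \tau\ge0\}.
\]
Each $K_i$ is convex and contains $K$. It is $\sigma$-compact, and hence a Borel set. We put $S(z)=\{i\in I\mid z\in H_i\}$. For $S\subset I$, we define
\[
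 \psi_S(y)=\1\Bigl(y\notin\bigcup_{i\in S}K_i\Bigr)\quad\text{if }S\ne\emptyset,
 \qquad \psi_\emptyset(y)=0.
\]
The convention for the empty set is essential in the following lemma.

\begin{lemma}
\label{lem:monotone}
For $S\subset I$, $j\in I\setminus S$ and $y\in\R^d$, the function
$s\mapsto(\psi_{S\cup\{j\}}-\psi_S)(y+sa_j)$ is non-increasing on $\R$.
\end{lemma}

\noindent\textbf{Proof.}
If $S=\emptyset$, the difference is the indicator of the complement of $K_j$. The claim then follows from $K_j+sa_j\subset K_j$ for $s\ge0$.

If $S\ne\emptyset$, the difference is $-\1_D$, where $D=K_j\setminus\bigcup_{i\in S}K_i$. We have to show that $y\in D$ and $s>0$ imply $y+sa_j\in D$. Write $y=k+\tau a_j$ with $k\in K$ and $\tau\ge0$. Clearly $y+sa_j\in K_j$. Suppose that $y+sa_j\in K_i$ for some $i\in S$. Since $k\in K_i$ and $K_i$ is convex,
\[
 y=\frac{s}{s+\tau}\,k+\frac{\tau}{s+\tau}\,(y+sa_j)\in K_i,
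\]
which contradicts $y\in D$.
\qedsymbol

\begin{theorem}
\label{th:gauss}
Let $X$ be a standard normal vector in $\R^d$. Then
\begin{equation}
\label{eq:gauss}
 \Pr\bigl(S(X)\ne\emptyset,\ \text{and }X\notin K_i\text{ for all }i\in S(X)\bigr)
 \le\Pr\Bigl(X\in\bigcup_{i\in I}H_i\Bigr)\Pr(X\notin K).
\end{equation}
\end{theorem}

In words, the event on the left says that $X$ lies in at least one of the half-spaces, and that for each half-space containing $X$, the ray from $X$ in the direction $-a_i$ misses $K$. No relation between $K$ and the half-spaces is assumed, and no symmetry.

\medskip
\noindent\textbf{Proof.}
Suppose first that $I$ is finite. Let $X'$ be an independent copy of $X$. The left side of \eqref{eq:gauss} equals $\E[\psi_{S(X)}(X)]$. Since $K\subset K_i$, we have $\psi_{S(z)}(y)\le\1(S(z)\ne\emptyset)\1(y\notin K)$. Hence the right side is at least $\E[\psi_{S(X)}(X')]$, and it suffices to prove
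\begin{equation}
\label{eq:decouple}
 \E[\psi_{S(X)}(X)]\le\E[\psi_{S(X)}(X')].
\end{equation}

Take a smooth non-decreasing function $\eta:\R\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $\varepsilon>0$, set
\[
 t_i(z)=\frac{\langle a_i,z\rangle-c_i}{\varepsilon},\qquad
 \eta_i(z)=\eta(t_i(z)),\qquad
 \psi^\varepsilon_S(y)=\E[\psi_S(y+\varepsilon X)],
\]
and
\[
 \Psi(z,y)=\sum_{S\subset I}\ \prod_{i\in S}\eta_i(z)\prod_{i\in I\setminus S}(1-\eta_i(z))\ \psi_S^\varepsilon(y).
\]
The function $\Psi$ is smooth, takes values in $[0,1]$, and has bounded derivatives of every order. For $j\in I$ and $S\subset I\setminus\{j\}$, put
\[
 w_{j,S}(z)=\varepsilon^{-1}\eta'(t_j(z))\prod_{i\in S}\eta_i(z)\prod_{i\in I\setminus(S\cup\{j\})}(1-\eta_i(z))\ \ge0.
\]
Because $\Psi$ is affine in each $\eta_j$, differentiation gives
\begin{equation}
\label{eq:mixed}
 \sum_{l=1}^d\frac{\partial^2\Psi}{\partial z_l\,\partial y_l}(z,y)
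 =\sum_{j\in I}\ \sum_{S\subset I\setminus\{j\}}w_{j,S}(z)\,
 \bigl\langle a_j,\nabla(\psi^\varepsilon_{S\cup\{j\}}-\psi^\varepsilon_S)(y)\bigr\rangle.
\end{equation}
The monotonicity in Lemma~\ref{lem:monotone} is preserved by convolution with a probability density. Therefore every term on the right of \eqref{eq:mixed} is non-positive.

Let $Y_\rho=\rho X+\sqrt{1-\rho^2}\,X'$. For $0\le\rho<1$, Gaussian integration by parts in $X$ and in $X'$ yields
\[
 \frac{d}{d\rho}\E[\Psi(X,Y_\rho)]
 =\E\Bigl[\Bigl\langle\nabla_y\Psi(X,Y_\rho),\,X-\frac{\rho}{\sqrt{1-\rho^2}}X'\Bigr\rangle\Bigr]
 =\E\Bigl[\sum_{l=1}^d\frac{\partial^2\Psi}{\partial z_l\,\partial y_l}(X,Y_\rho)\Bigr]\le0,
\]
where the two terms $\pm\rho\,\E[\Delta_y\Psi]$ have cancelled. By continuity at $\rho=1$, we obtain $\E[\Psi(X,X)]\le\E[\Psi(X,X')]$.

Now let $\varepsilon\downarrow0$. Then $\eta_i(z)\to\1(z\in H_i)$ for every $z$, and $\psi_S^\varepsilon(y)\to\psi_S(y)$ for Lebesgue almost every $y$. Since $X$ and $X'$ have densities, dominated convergence gives \eqref{eq:decouple}.

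If $I$ is infinite, take finite sets $I_1\subset I_2\subset\cdots$ with union $I$. A point of the event on the left of \eqref{eq:gauss} belongs to the corresponding event for $I_r$ for all large $r$. The assertion follows from the finite case and Fatou's lemma.
\qedsymbol

\section{Error of the expected Euler characteristic number}
\label{sec:error}

We apply Theorem~\ref{th:gauss} to a class of matrices that contains \eqref{eq:model} and also allows correlated columns and singular covariances.

\begin{theorem}
\label{th:twolevel}
Let $A=M+PVQ$, where $M\in\R^{m\times n}$, $P\in\R^{m\times m}$ and $Q\in\R^{n\times n}$ are arbitrary. For all $x,y>0$,
\begin{equation}
\label{eq:twolevel}
 \Pr\bigl(\sigma_1(A)\ge y,\ \sigma_2(A)\ge x\bigr)\le\Pr(\sigma_1(A)\ge y)\,\Pr(\sigma_1(A)\ge x).
\end{equation}
\end{theorem}

\noindent\textbf{Proof.}
Give $\R^{m\times n}$ the inner product $\langle Z,Z'\rangle=\tr(Z^{\top}Z')$, so that $V$ is a standard normal vector. Write $A(Z)=M+PZQ$. The set
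\[
 K=\{Z\mid\sigma_1(A(Z))\le x\}
\]
is closed and convex. Let $(g_i,h_i)$, $i\in I$, be a countable dense subset of $S^{m-1}\times S^{n-1}$, and put
\[
 a_i=P^{\top}g_ih_i^{\top}Q^{\top},\qquad c_i=y-g_i^{\top}Mh_i.
\]
Then $H_i=\{Z\mid g_i^{\top}A(Z)h_i>y\}$, and so $\bigcup_iH_i=\{Z\mid\sigma_1(A(Z))>y\}$.

Suppose that $\sigma_2(A(Z))>x$. For every $i\in I$ and $\tau\ge0$,
\[
 A(Z-\tau a_i)=A(Z)-\tau\,(PP^{\top}g_i)(Q^{\top}Qh_i)^{\top}.
\]
The subtracted matrix has rank at most one. It therefore annihilates some unit vector $h$ in the span of the first two right singular vectors of $A(Z)$. It follows that
\[
 \sigma_1(A(Z-\tau a_i))\ge\|A(Z)h\|\ge\sigma_2(A(Z))>x.
\]
Thus $Z\notin K_i$ for every $i$. The event $\{\sigma_1(A)>y,\ \sigma_2(A)>x\}$ is then contained in the event on the left of \eqref{eq:gauss}, and Theorem~\ref{th:gauss} gives \eqref{eq:twolevel} with strict inequalities inside the probabilities. Apply this at $(x-\delta,y-\delta)$ and let $\delta\downarrow0$.
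\qedsymbol

\medskip
Inequality \eqref{eq:twolevel} says that, given $\sigma_1\ge y$, the second singular value is stochastically smaller than the unconditioned first one. For the central Wishart matrix with $\Sigma=I_m$, it complements the lower bound $\Pr(\sigma_1\ge y)\Pr(\sigma_2\ge x)$ that follows from the positive dependence of the roots \cite{DH}. Some structure in the covariance is necessary. For instance, the Gaussian matrix $A=\xi I_2$ with $\xi\sim\mathcal N(0,1)$ has $\sigma_1=\sigma_2$ and violates \eqref{eq:twolevel}.

We return to the model \eqref{eq:model}. Let $N(x)$ be the number of indices $i$ with $\sigma_i\ge x$. The next lemma is the alternating sum formula used in \cite{KT2008,TJKZ}; we include a short proof.

\begin{lemma}
\label{lem:parity}
For $x>0$, we have $\chi(\cM_x)=\1(N(x)\text{ is odd})$.
\end{lemma}

\noindent\textbf{Proof.}
If $N(x)=0$, then $\cM_x$ is empty. Otherwise, regard $\cM_x$ as the set of pairs $(g,h)$ with $g^{\top}Ah\ge x$, modulo $(g,h)\sim(-g,-h)$. Moving $g$ along the shortest arc to $Ah/\|Ah\|$ does not decrease $g^{\top}Ah$. This deforms $\cM_x$ onto a copy of $\{h\in S^{n-1}\mid\|Ah\|\ge x\}/\pm$.

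Write $h=h'+h''$, where $h'$ is the projection of $h$ on the span of the first $N(x)$ right singular vectors. The form $\|Ah\|^2-x^2\|h\|^2$ is the sum of a non-negative form in $h'$ and a negative definite form in $h''$. Hence $h'\ne0$, and shrinking $h''$ to zero while renormalizing stays inside the set. So $\cM_x$ is homotopy equivalent to the real projective space of dimension $N(x)-1$. The Euler characteristic of this space is $1$ if $N(x)$ is odd and $0$ if $N(x)$ is even.
\qedsymbol

\medskip
\noindent\textbf{Proof of Theorem~\ref{th:main}.}
By Lemma~\ref{lem:parity},
\begin{equation}
\label{eq:error}
 p(x)-\hp(x)=\Pr\bigl(N(x)\in\{2,4,6,\ldots\}\bigr).
\end{equation}
This lies between $0$ and $\Pr(N(x)\ge2)=\Pr(\sigma_2\ge x)$. Theorem~\ref{th:twolevel} with $P=\Sigma^{1/2}$, $Q=I_n$ and $y=x$ gives $\Pr(\sigma_2\ge x)\le p(x)^2$.
\qedsymbol

\medskip
The bound \eqref{eq:main} contains the unknown $p(x)$, but it can be inverted. Put
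\[
 u(t)=\frac{1-\sqrt{1-4t}}{2}=t+t^2+2t^3+\cdots,\qquad0\le t\le\frac14.
\]

\begin{corollary}
\label{cor:level}
\begin{enumerate}
\item[(i)] If $p(x)\le1/2$ and $\hp(x)\le1/4$, then $\hp(x)\le p(x)\le u(\hp(x))$. Both conditions hold if $\hp(y)<1/4$ for all $y\ge x$.
\item[(ii)] For $0<\alpha<1/4$, the equation $\hp(x)=\alpha$ has a largest solution $x_\alpha$, and $\alpha\le p(x_\alpha)\le u(\alpha)$.
\end{enumerate}
\end{corollary}

\noindent\textbf{Proof.}
Theorem~\ref{th:main} states that $p(1-p)\le\hp\le p$. The function $t(1-t)$ increases on $[0,1/2]$ and has inverse $u$ there, which gives the inequalities in (i).

For $x>0$, the set $\{A\mid\det(x^2I_m-AA^{\top})=0\}$ is null, so $p$ and $\hp$ are continuous. Both tend to $0$ at infinity, and $p(x)\to1$ as $x\downarrow0$. At any point $y$ with $p(y)=1/2$, we have $\hp(y)\ge1/4$. If $p(x)>1/2$, there is such a point $y>x$; this completes (i). The same observation shows that $\hp$ takes the value $\alpha$. Its largest solution satisfies $\hp(y)\le\alpha$ for all $y\ge x_\alpha$, and (ii) follows from (i).
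\qedsymbol

\medskip
In particular, $u(0.05)<0.0528$ and $u(0.01)<0.01011$.

\section{Evaluation of the expectation for general $m$ and $n$}
\label{sec:formula}

In this section we assume $n\ge m$. For unit vectors $g$ and $h$, choose $G$ and $H$ so that $(g,G)$ and $(h,H)$ are orthogonal matrices. Let $dg$ and $dh$ be the surface measures on the spheres, and let $\varrho$ be the density of $A$. Theorem~1 of \cite{TJKZ}, applied to \eqref{eq:model}, states that for $x>0$,
\begin{equation}
\label{eq:TJKZ}
 \hp(x)=\frac12\int_x^\infty\sigma^{n-m}\,d\sigma\int_{S^{m-1}}dg\int_{S^{n-1}}dh\int_{\R^{(m-1)\times(n-1)}}
 \det(\sigma^2I_{m-1}-BB^{\top})\,\varrho(\sigma gh^{\top}+GBH^{\top})\,dB.
\end{equation}
The integral over $B$ is an expected characteristic polynomial. We compute it by the argument that Marcus, Spielman and Srivastava \cite{MSS} use for mixed characteristic polynomials.

\begin{lemma}
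\label{lem:charpoly}
Let $B$ be an $r\times\nu$ random matrix, $r\le\nu$, whose columns $b_l$ are independent with means $\mu_l$ and common covariance $\Gamma$. Put $\Theta_0=\sum_l\mu_l\mu_l^{\top}$, and write $\det(I_r-s\Gamma-t\Theta_0)=\sum_{j+k\le r}\gamma_{jk}s^jt^k$. Then
\[
 \E[\det(\lambda I_r-BB^{\top})]=\sum_{j+k\le r}\frac{(\nu-k)!}{(\nu-j-k)!}\,\gamma_{jk}\,\lambda^{r-j-k}.
\]
\end{lemma}

\noindent\textbf{Proof.}
Let $F$ be the determinant on $r\times r$ matrices, and let $\partial_C$ be the derivative in the direction $C$. These operators commute and are linear in $C$. If $C$ has rank at most one, then $\partial_C^2F=0$. Taylor's formula therefore gives $F(\lambda I_r-BB^{\top})=\prod_l(1-\partial_{b_lb_l^{\top}})F$, where the right side is evaluated at $\lambda I_r$. By independence, its expectation is
\[
 \prod_{l=1}^{\nu}\bigl(1-\partial_\Gamma-\partial_{\mu_l\mu_l^{\top}}\bigr)F
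 =\sum_{k=0}^{\nu}(1-\partial_\Gamma)^{\nu-k}\,\frac{(-\partial_{\Theta_0})^k}{k!}F.
\]
Here we used $\partial_{\mu_l\mu_l^{\top}}^2F=0$ once more. Expand $(1-\partial_\Gamma)^{\nu-k}$ and note that
$(-\partial_\Gamma)^j(-\partial_{\Theta_0})^kF(\lambda I_r)=j!\,k!\,\gamma_{jk}\lambda^{r-j-k}$ for $j+k\le r$, while higher derivatives vanish.
\qedsymbol

\medskip
For $(g,h)\in S^{m-1}\times S^{n-1}$, define
\[
 v=g^{\top}\Sigma g,\qquad
 \Sigma_g=\Sigma-\frac{\Sigma gg^{\top}\Sigma}{v},\qquad
 M_g=M-\frac{\Sigma gg^{\top}M}{v},\qquad
 \Theta=M_g(I_n-hh^{\top})M_g^{\top}.
\]
Since $\Sigma_gg=\Theta g=0$, we can write
\[
 \det(I_m-s\Sigma_g-t\Theta)=\sum_{j+k\le m-1}c_{jk}(g,h)\,s^jt^k.
\]

\begin{theorem}
\label{th:formula}
For $n\ge m\ge2$ and $x>0$,
\begin{align}
 \hp(x)={}&\frac{1}{2(2\pi)^{(m+n-1)/2}\sqrt{\det\Sigma}}\int_{S^{m-1}}dg\int_{S^{n-1}}dh\
 v^{-(n-1)/2}\exp\left\{-\frac{\|M^{\top}g\|^2-(g^{\top}Mh)^2}{2v}\right\}\nonumber\\
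 &\times\sum_{j+k\le m-1}\frac{(n-1-k)!}{(n-1-j-k)!}\,c_{jk}(g,h)
 \int_x^\infty\sigma^{m+n-2-2j-2k}\exp\left\{-\frac12(\sigma g-Mh)^{\top}\Sigma^{-1}(\sigma g-Mh)\right\}d\sigma.
\label{eq:formula}
\end{align}
\end{theorem}

\noindent\textbf{Proof.}
Fix $g$ and $h$. The map $A\mapsto(Ah,\,H^{\top}A^{\top}g,\,G^{\top}AH)$ is an orthogonal change of coordinates, and it sends $\sigma gh^{\top}+GBH^{\top}$ to $(\sigma g,0,B)$. The vector $Ah\sim\mathcal N_m(Mh,\Sigma)$ is independent of $AH$, and $H^{\top}A^{\top}g\sim\mathcal N_{n-1}(H^{\top}M^{\top}g,\,vI_{n-1})$. Conditionally on $g^{\top}AH=0$, the matrix $AH$ has mean $M_gH$ and independent Gaussian columns of covariance $\Sigma_g$. Hence
\[
 \varrho(\sigma gh^{\top}+GBH^{\top})
 =\frac{\exp\{-\frac12(\sigma g-Mh)^{\top}\Sigma^{-1}(\sigma g-Mh)\}}{(2\pi)^{m/2}\sqrt{\det\Sigma}}
 \cdot\frac{\exp\{-\|H^{\top}M^{\top}g\|^2/(2v)\}}{(2\pi v)^{(n-1)/2}}\cdot q(B),
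\]
where $q$ is the density of a matrix with mean $G^{\top}M_gH$ and independent Gaussian columns of covariance $G^{\top}\Sigma_gG$.

Apply Lemma~\ref{lem:charpoly} with $r=m-1$, $\nu=n-1$, $\Gamma=G^{\top}\Sigma_gG$ and $\Theta_0=G^{\top}\Theta G$. As $\Sigma_g$ and $\Theta$ are symmetric and annihilate $g$, we have $\gamma_{jk}=c_{jk}(g,h)$. Also, $\|H^{\top}M^{\top}g\|^2=\|M^{\top}g\|^2-(g^{\top}Mh)^2$. Substitution in \eqref{eq:TJKZ} gives \eqref{eq:formula}; the Gaussian factors justify the change in the order of integration.
\qedsymbol

\medskip
The inner integral in \eqref{eq:formula} is a truncated moment of a univariate normal distribution. So only $m+n-2$ of the $mn$ integrations in \eqref{eq:TJKZ} remain to be done numerically.

\section{The case of $m=n=2$}
\label{sec:two}

Let $g=(\cos\theta,\sin\theta)^{\top}$ and $G=(-\sin\theta,\cos\theta)^{\top}$, and define $h$ and $H$ in the same way from an angle $\phi$. Then $G^{\top}\Sigma_gG=\det\Sigma/v$. With $\mu=G^{\top}M_gH$, formula \eqref{eq:formula} becomes
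\begin{align}
 \hp(x)={}&\frac1{2(2\pi)^{3/2}\sqrt{\det\Sigma}}\int_0^{2\pi}d\theta\int_0^{2\pi}d\phi\ v^{-1/2}\exp\left\{-\frac{(g^{\top}MH)^2}{2v}\right\}\nonumber\\
 &\times\int_x^\infty\left(\sigma^2-\frac{\det\Sigma}{v}-\mu^2\right)\exp\left\{-\frac12(\sigma g-Mh)^{\top}\Sigma^{-1}(\sigma g-Mh)\right\}d\sigma.
\label{eq:two}
\end{align}
By \eqref{eq:error}, the error is exactly $\Pr(\sigma_2\ge x)$ in this case.

\begin{example}\rm
Take
\[
 \Sigma=\diag(1/2,1),\qquad M=\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
\]
Values of $\hp(x)$ for these parameters were computed by the holonomic gradient method in \cite[Table~3]{TJKZ}. Since $\E[\tr\,W]=6$, Markov's inequality gives $p(x)\le6/x^2<1/2$ for $x\ge4$. Corollary~\ref{cor:level}(i) then converts those values into the intervals of Table~\ref{tab:bounds}. The entries inherit the numerical accuracy of the published values, which we have not recomputed.
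\begin{table}[h]
\caption{Lower and upper bounds for $p(x)$}
\label{tab:bounds}
\begin{center}
\begin{tabular}{cccc}
\hline
$x$ & $4$ & $5$ & $6$\\
\hline
$\hp(x)$ & $0.0146728$ & $0.000582526$ & $8.79942\times10^{-6}$\\
$u(\hp(x))$ & $0.0148947$ & $0.000582866$ & $8.79950\times10^{-6}$\\
\hline
\end{tabular}
\end{center}
\end{table}
\end{example}

\begin{example}\rm
\label{ex:white}
Take $\Sigma=I_2$ and $M=0$. Then \eqref{eq:two} gives $\hp(x)=\sqrt{\pi/2}\,xe^{-x^2/2}$. The joint density of the singular values is $(\sigma_1^2-\sigma_2^2)e^{-(\sigma_1^2+\sigma_2^2)/2}$ on $\sigma_1>\sigma_2>0$ (see \cite{Muirhead}). Integrating it over $\sigma_2\ge x$, we find
\[
 p(x)-\hp(x)=e^{-x^2}-xe^{-x^2/2}\int_x^\infty e^{-t^2/2}\,dt.
\]
The ratio of this error to $p(x)^2$ tends to $1$ as $x\downarrow0$. As $x\to\infty$, the ratio is asymptotic to $2/(\pi x^4)$, which is of order $\{\log(1/p(x))\}^{-2}$.
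\end{example}

Example~\ref{ex:white} shows that, for small $p(x)$, a bound valid for all parameters can improve on $p(x)^2$ by at most a power of $\log(1/p(x))$. We do not determine whether such a logarithmic gain holds uniformly. Nor do we prove the analogous bound $\Pr(\sigma_k\ge x)\le p(x)^k$ for $k\ge3$, which is not needed for the Euler characteristic method.

\appendix

\section{Proof of Proposition~\ref{prop:ld}}
\label{app:ld}

Put $\kappa_k=\sum_{i=1}^k1/d_i$, and let $\|\cdot\|_F$ be the Frobenius norm. If $\sigma_k\ge x$, then $AA^{\top}-x^2\Pi$ is positive semi-definite, where $\Pi$ projects on the span of the first $k$ left singular vectors. The trace of $\Sigma^{-1}\Pi$ is at least the sum of the $k$ smallest eigenvalues of $\Sigma^{-1}$. Hence
\[
 \|\Sigma^{-1/2}A\|_F^2\ge x^2\,\tr(\Sigma^{-1}\Pi)\ge x^2\kappa_k,
\]
and so $\|V\|_F\ge x\sqrt{\kappa_k}-\|\Sigma^{-1/2}M\|_F$. Since $\|V\|_F^2$ is chi-square with $mn$ degrees of freedom, we get $\log\Pr(\sigma_k\ge x)\le-\kappa_kx^2/2+O(x)$.

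For the lower bound, let $u_i$ be orthonormal eigenvectors of $\Sigma$ for the eigenvalues $d_i$, and let $e_i$ be the standard basis vectors of $\R^n$. Put $A_0=\sum_{i=1}^ku_ie_i^{\top}$, so that $\tr(A_0^{\top}\Sigma^{-1}A_0)=\kappa_k$. By Weyl's inequality, every matrix in the Frobenius ball of radius $1$ about $(x+1)A_0$ has $\sigma_k\ge x$. On this ball, $\log\varrho=-\kappa_kx^2/2+O(x)$ uniformly. This proves the first assertion.

Finally, \eqref{eq:error} gives
\[
 \Pr(\sigma_2\ge x)-\Pr(\sigma_3\ge x)\le p(x)-\hp(x)\le\Pr(\sigma_2\ge x).
\]
The term $\Pr(\sigma_3\ge x)$ is either zero or $o(\Pr(\sigma_2\ge x))$, because $\kappa_3>\kappa_2$. Therefore $\log(p(x)-\hp(x))/\log p(x)\to\kappa_2/\kappa_1=1+d_1/d_2$.
\qedsymbol

\end{document}
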